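\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Generalized ribbon tilings and local replacement moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the cells of the square or hexagonal grid by the cosets of a
sublattice of index $n$, and take as tiles the connected sets with one
cell of each color. For ordinary ribbon tiles, Sheffield proved that any
two tilings of a simply connected region are connected by two-tile moves,
and he asked how far this extends. We settle the question for every
sublattice: a finite set of moves suffices if and only if two cells of the
same color touch.

When they do touch, we show that any two tilings with $N$ tiles are at
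most $\frac{2(n-1)}{3\sqrt n}N^{3/2}$ two-tile moves apart. For ribbon
tiles this constant is best possible for every $n$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Generalized ribbon tilings}
We index the cells of both the square grid and the hexagonal grid by
$\Z^2$. Two squares are {\it adjacent} if they differ by $\pm(1,0)$ or
$\pm(0,1)$. Two hexagons are adjacent if they differ by one of these
vectors or by $\pm(1,1)$. Distinct cells {\it touch} if they have a point
in common. Thus hexagons touch only when they are adjacent, while squares
may also touch at a corner. A {\it region} is a finite connected set of
cells. It is {\it simply connected} if no cycle of its cells surrounds a
missing cell, or equivalently if its complement is connected.

Fix a subgroup $\Lambda\subseteq\Z^2$ of finite index $n$, and let the
{\it color} of a cell be its coset. These are exactly the finite colorings
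whose classes are permuted by all translations. A {\it $\Lambda$-tile} is
a connected set with exactly one cell of each color. In the terminology of
\cite{S}, it is a {\it generalized ribbon tile}. Coloring the squares by
$x+y \bmod n$ gives the ordinary ribbon tiles of order $n$. Taking
$\Lambda=2\Z^2$ gives the square and skew tetrominoes of \cite{Pr1}.
Coloring the hexagons by $x+y\bmod 3$ gives the triangular and straight
trihexes of Conway and Lagarias \cite{CL}, now called {\it stones} and
{\it bones}.

An {\it $m$-move} replaces at most $m$ tiles of a tiling by other tiles
with the same union. It can be carried out one connected component of that
union at a time. So allowing $m$-moves for some $m$ is the same as allowing
some finite list of moves and their translates.

Thurston's height functions \cite{T} show that the domino tilings of a
simply connected region are connected by $2$-moves. Pak \cite{P}
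conjectured the same for ribbon tiles of every order, and Sheffield
\cite[Theorem 1.1]{S} proved it. Sheffield also showed that every set of
generalized ribbon tiles is {\it complete}, meaning that its tilings are
exactly described by height functions with local difference constraints.
He asked whether the connectivity theorem extends to these tile sets, and
in particular to every complete, translation-invariant tile set
\cite[Question 5.2]{S}. Our main result determines the full range of his
theorem among the colorings above, and the number of moves that it needs.

\begin{thm}
\label{main}
Let $\Lambda$ have index $n$, in either grid.
\begin{enumerate}
\item If two cells of the same color touch, then any two
$\Lambda$-tilings of a simply connected region with $nN$ cells are
connected by a sequence of $2$-moves of length at most
\[
\frac{2(n-1)}{3\sqrt n}\,N^{3/2}.
\]
For ordinary ribbon tiles of any order $n\ge2$, the constant cannot be
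lowered.
\item If no two cells of the same color touch, then for every $m$ there is
a simply connected region with two $\Lambda$-tilings that are not
connected by any sequence of $m$-moves.
\end{enumerate}
\end{thm}

Part (2) answers Sheffield's question in the negative. (His tiles carry
spanning trees, but forgetting the trees turns moves into moves.) It covers
all his colorings by $x\bmod p$ and $y\bmod q$ with $p,q\ge2$.

Some special cases have been studied before. For dominoes, a bound of order
$N^{3/2}$ follows easily from height functions, and Parlier and Zappa
\cite{PZ} computed the exact diameter for rectangles. For general $n$,
Sheffield expresses the distance between two tilings as a number of
reversed edges in a graph, which may have on the order of $N^2$ edges. That
formula is our starting point for part (1).

On the negative side, Propp \cite[Problem 19]{Pr2} asked whether $2$-moves
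suffice for stones and bones. An update to that paper reports a
counterexample by Xu Chenshuo: a region of $36$ hexagons with exactly two
tilings, which share no tile. This leaves open whether larger moves
suffice, and part (2) shows that they do not. Korn's thesis \cite{K}
disproves conjectured local move properties for several particular tile
sets. We have not been able to check whether either tetromino set of
Section \ref{squaresection} is among them, and we claim no priority for
those two cases taken alone.

We prove part (1) in Section \ref{ribbonsection}. For part (2), we show in
Section \ref{blocksection} that counterexamples can be lifted from one
coloring to another, and we use this to shorten the list of colorings to be
considered. Sections \ref{squaresection} and \ref{hexsection} treat that
list for the two grids. All the constructions are explicit and can be
checked by hand. Section \ref{opensection} records what remains open.

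\section{Ribbon Tilings}
\label{ribbonsection}
\subsection{The acyclic orientation correspondence}
We first recall what we need from \cite{S}. The {\it level} of a square
$(x,y)$ is $x+y$. The level of a ribbon tile is the least level of its
squares, and its {\it type} is its level modulo $n$. Write
$(x,y)\prec(x',y')$ if the two levels differ by at most one and
$x-y<x'-y'$. For disjoint tiles or squares $a$ and $b$, write $a\prec b$ if
some square of $a$ precedes some square of $b$. One never has both
$a\prec b$ and $b\prec a$. A {\it boundary square} of $R$ is a square
outside $R$ that is adjacent to $R$.

\begin{thm}[{Sheffield \cite[Lemma 1.2, Theorem 1.3 and the discussion
after it]{S}}]
\label{sheffield}
Let $R$ be a simply connected region with an order-$n$ ribbon tiling.
\begin{enumerate}
\item All tilings of $R$ have the same number of tiles of each level. We
identify the tiles of different tilings by their level and their rank,
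under $\prec$, within that level.
\item The relation $\prec$ between two tiles of the same type, or between a
tile and a boundary square, is the same in all tilings.
\item Form a graph on the tiles and boundary squares by joining comparable
pairs. Call an edge {\it free} if it joins tiles of levels $c,d$ with
$0<|c-d|<n$, and orient all other edges by $\prec$. Orienting the free
edges by $\prec$ as well gives a bijection from tilings to the acyclic
orientations that extend this partial orientation.
\item The least number of $2$-moves joining two tilings is the number of
edges on which their orientations differ.
\end{enumerate}
\end{thm}

Fix two tilings of $R$. We say two tiles are {\it inverted} if the edge
between them is oriented differently in the two tilings, and we let $D$ be
the number of inverted pairs. Our task is to bound $D$.

\begin{lem}
\label{interlace}
Let $b$ be a tile of level $d$, and let $c<d<c+n$. The numbers of tiles of
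level $c$ and of level $c+n$ that are inverted with $b$ differ by at most
one.
\end{lem}

\begin{proof}
The squares of levels $c+n-1$ and $c+n$ form a zigzag path, which is
totally ordered by $\prec$. Let $X$ be the set of tiles of level $c$ or
$c+n$. Each tile in $X$ covers one square of the path. Every other tile
that meets the path, including $b$, covers two consecutive squares. Since
$X$ has the same order in both tilings, the tiles inverted with $b$ form an
interval of $X$. It is enough to show that consecutive tiles $a\prec a'$ of
this interval have different levels.

We have $b\prec a$ in one tiling and $a'\prec b$ in the other. Suppose the
path leaves $R$ between $a$ and $a'$. Then there is a boundary square $s$
on the path with $a\prec s\prec a'$, and this holds in both tilings. So
$b\prec s$ in one tiling and $s\prec b$ in the other, which is impossible.
Hence the squares between $a$ and $a'$ are covered in pairs. Their number
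is even, so $a$ and $a'$ meet the path on different levels.
\end{proof}

\subsection{Counting inverted pairs}
Let $N_i$ be the number of tiles of type $i$, and let $D_{ij}$ be the
number of inverted pairs of types $i$ and $j$.

\begin{lem}
\label{pair}
If $i\ne j$ and $N_i\ge N_j$, then
$D_{ij}\le N_iN_j^{1/2}+\frac13N_j^{3/2}$.
\end{lem}

\begin{proof}
List the levels congruent to $i$ or $j$ in increasing order, indexed by
$t\in\Z$ so that even $t$ belong to type $i$. Let $T_t$ be the number of
tiles on the $t$th of these levels. Let $e_t$ be the number of inverted
pairs between the $t$th level and the next one. Then $D_{ij}=\sum e_t$ and
\[
e_t\le T_tT_{t+1},\qquad |e_t-e_{t-1}|\le T_t,
\]
the second inequality by Lemma \ref{interlace}.

We may assume $E=\max e_t>0$. Put $q=\min(\sqrt{N_j},\sqrt E)$ and
$p=E/q\ge q$. For $0\le e\le E$, define $g(e)\in[0,q]$ by
$(p-g(e))(q-g(e))=e$. The function
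$g(e)=\frac12\bigl(p+q-\sqrt{(p-q)^2+4e}\,\bigr)$ is convex, and
\[
\int_0^E g(e)\,de=\int_0^q(p-u)(q-u)\,du=\frac{pq^2}{2}-\frac{q^3}{6}.
\]
Let $\mu_t$ be $q$ for even $t$ and $p$ for odd $t$. The inequality of
arithmetic and geometric means gives
\[
(\mu_t-g(e_t))T_t+(\mu_{t+1}-g(e_t))T_{t+1}
\ge2\sqrt{e_tT_tT_{t+1}}\ge2e_t .
\]
Summing over $t$, we find
\[
2(qN_i+pN_j)-2D_{ij}\ge\sum_t\bigl(g(e_{t-1})+g(e_t)\bigr)|e_t-e_{t-1}|
\ge4\int_0^Eg(e)\,de .
\]
The last step holds because the trapezoid rule overestimates the integral
of a convex function, and $e_t$ travels from $0$ to $E$ and back. Thus
\[
D_{ij}\le qN_i+pN_j-pq^2+\tfrac13q^3 .
\]
If $q=\sqrt{N_j}$, this is the stated bound. Otherwise $p=q<\sqrt{N_j}$,
and the right side is $q(N_i+N_j)-\frac23q^3$. This increases on
$[0,\sqrt{N_j}]$, and equals the stated bound at the right endpoint.
\end{proof}

\begin{prop}
\label{upper}
We have $D\le\frac{2(n-1)}{3\sqrt n}N^{3/2}$.
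\end{prop}

\begin{proof}
The bound of Lemma \ref{pair} equals
$\int_0^{\sqrt{N_j}}\bigl((N_i-u^2)+(N_j-u^2)\bigr)\,du$. Let $\nu(u)$ be
the number of types with $N_i>u^2$, and let
$Z(u)=\sum_i\max(N_i-u^2,0)$. Summing over pairs of types gives
\[
D\le\int_0^\infty(\nu(u)-1)Z(u)\,du
\le\frac{n-1}{n}\int_0^\infty\nu(u)Z(u)\,du .
\]
Now $Z'(u)=-2u\nu(u)$ except at finitely many points. Also
$Z(u)\ge N-nu^2$, so $u\ge\sqrt{(N-Z(u))/n}$. Substituting $z=Z(u)$, we get
\[
\int_0^\infty\nu(u)Z(u)\,du
\le\frac{\sqrt n}{2}\int_0^N\frac{z\,dz}{\sqrt{N-z}}
=\frac23\sqrt n\,N^{3/2}. \qedhere
\]
\end{proof}

\begin{prop}
\label{lower}
The $kn\times kn$ square has two order-$n$ ribbon tilings at distance
$\binom n2\frac{4k^3-k}{3}$. This is $1-\frac1{4k^2}$ times the bound of
Proposition \ref{upper}.
\end{prop}

\begin{proof}
Take $R=\{0,\ldots,kn-1\}^2$, so that $N=nk^2$. The tiling by horizontal
bars shows that, for $0\le i<n$, there are $\tau_r$ tiles of level $rn+i$,
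where $(\tau_0,\ldots,\tau_{2k-2})=(1,2,\ldots,k,\ldots,2,1)$. So the
number of free edges is
\[
\binom n2\Bigl(\sum_r\tau_r^2+\sum_r\tau_r\tau_{r+1}\Bigr)
=\binom n2\frac{4k^3-k}{3}.
\]
A boundary square with $x<y$ precedes every tile comparable to it, and one
with $x>y$ follows every such tile. List the former squares first, then the
tiles one type at a time, and then the latter squares. Within each group,
use a linear order extending $\prec$. This defines an acyclic orientation
as in Theorem \ref{sheffield}(3). Listing the types in the opposite order
defines another, in which every free edge is reversed.
\end{proof}

We can now prove Theorem \ref{main}(1). In the square grid, if $\Lambda$
contains $(1,0)$ or $(0,1)$, the tiles are parallel bars and a region has
at most one tiling. If $\Lambda$ contains $(1,-1)$ or $(1,1)$, the tiles
are the ribbon tiles or their mirror images, and the two propositions
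apply. In the hexagonal grid we may rotate so that $(1,1)\in\Lambda$. No
tile then contains two cells differing by $(1,1)$, so the tiles are those
of the square grid. Viewed in the square grid, $R$ splits into simply
connected components, and we add their bounds using
$N_1^{3/2}+N_2^{3/2}\le(N_1+N_2)^{3/2}$.

\section{Blocks}
\label{blocksection}
A {\it block system} is a $\Lambda$-invariant partition of the grid into
connected sets, called {\it blocks}, none of which repeats a color. Two
blocks are either $\Lambda$-translates or have no color in common.
Contracting blocks is similar in spirit to the compression of ribbon
tilings in \cite{DFLPY}. The next lemma justifies it for every $\Lambda$.

\begin{lem}
\label{blocks}
In a $\Lambda$-tiling of a finite union $R$ of blocks, every tile is a
union of blocks.
\end{lem}

\begin{proof}
Let $u$ and $v$ be adjacent cells of one block. The set $L$ of
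$\lambda\in\Lambda$ with $u+\lambda\in R$ is also the set of $\lambda$ with
$v+\lambda\in R$. Define a permutation $\sigma$ of $L$ by requiring
$v+\lambda$ and $u+\sigma(\lambda)$ to lie in the same tile. We must show
that $\sigma$ is the identity.

Draw the adjacency graph of the grid with straight edges. It is planar.
If $\sigma(\lambda)\ne\lambda$, let $\gamma_\lambda$ follow a simple path
within a tile from $v+\lambda$ to $u+\sigma(\lambda)$, and then step to
$v+\sigma(\lambda)$. A tile does not repeat a color, so $\gamma_\lambda$
projects to a simple closed polygon on the torus $\mathbb R^2/\Lambda$.
The total turning of this polygon is zero. Indeed, it lifts to a simple
closed polygon going around the cylinder
$\mathbb R^2/\Z(\sigma(\lambda)-\lambda)$. That lift and a distant closed
geodesic bound a flat annulus, and the Gauss--Bonnet formula applies.

Concatenate the $\gamma_\lambda$ along a nontrivial cycle of $\sigma$. The
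tiles are disjoint, so the result is a simple closed polygon in the plane.
Every $\gamma_\lambda$ ends with the same step $v-u$. Hence the total
turning of this polygon is the sum of those of the projections, which is
zero. But a simple closed polygon in the plane turns through $\pm2\pi$.
\end{proof}

Suppose the blocks are identified with the cells of a second grid, colored
by $\Lambda'$, in such a way that:
\begin{enumerate}
\item Two blocks are $\Lambda$-translates if and only if the corresponding
cells have the same color.
\item Adjacent blocks that are not $\Lambda$-translates correspond to
adjacent cells.
\end{enumerate}
We call an adjacency of the second grid {\it realized} if the two blocks
are adjacent.

\begin{lem}
\label{lift}
Let $\alpha,\beta$ be $\Lambda'$-tilings of $R'$ that are not connected by
$m$-moves. Suppose that $R'$, its complement, and each tile of $\alpha$ and
$\beta$ are connected through realized adjacencies. Then the corresponding
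union $R$ of blocks is simply connected, and has two $\Lambda$-tilings that
are not connected by $m$-moves.
\end{lem}

\begin{proof}
Both $R$ and its complement are connected, and $\alpha,\beta$ lift to
$\Lambda$-tilings of $R$. By Lemma \ref{blocks}, every $\Lambda$-tiling of
$R$ comes from a $\Lambda'$-tiling of $R'$. So a sequence of $m$-moves
between the lifts would give one between $\alpha$ and $\beta$.
\end{proof}

\begin{lem}
\label{reduce}
In each grid, it suffices to prove Theorem \ref{main}(2) for
$\Lambda=2\Z^2$ and for colorings of the form $x+sy\bmod n$.
\end{lem}

\begin{proof}
Choose a basis $(p,0),(s,q)$ of $\Lambda$ with $p,q>0$. No two cells of the
same color touch, so $p\ge2$. Given $1\le q'\le q$, merge rows
$kq,\ldots,kq+q-q'$ column by column, for every $k$. The resulting blocks
form the same grid, with all adjacencies realized, colored by the lattice
with basis $(p,0),(s,q')$. By Lemma \ref{lift}, we may pass to that
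lattice. Columns can be merged in the same way.

If taking $q'=1$ creates no touching cells of the same color, we are done,
since the coloring is then $x-sy\bmod p$. Otherwise $q\ge2$, and we may
choose $s\in\{0,1,-1\}$. Take $q'=2$. If $s=0$, merge columns to reach
$2\Z^2$. If $s=\pm1$, the coloring is $2x\mp y\bmod 2p$, and exchanging the
coordinates gives the required form. Here touching cells have colors that
differ by $1$, $2$ or $3$, which is nonzero modulo $2p$.
\end{proof}

\section{The Square Grid}
\label{squaresection}
After a reflection, the colorings $x+sy\bmod n$ that we must treat have
$2\le s\le n/2$. So there are three cases: $n\ge5$, the coloring
$x+2y\bmod4$, and $\Lambda=2\Z^2$. In each case, the region we construct
meets every row in an interval, so its complement is connected.

\subsection{Five or more colors}
\begin{prop}
\label{five}
Color the squares by $x+sy\bmod n$, where $n\ge5$ and $2\le s\le n/2$. For
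each $M\ge1$, there is a simply connected region that has exactly two
tilings, each with $2M+2$ tiles, and these have no tile in common.
\end{prop}

\begin{proof}
Note that $s\le n-3$. Write $[z,y]$ for the square in row $y$ with
$x+sy=z$. Its color is $z\bmod n$, and its neighbors are $[z\pm1,y]$,
$[z+s,y+1]$ and $[z-s,y-1]$. Define
\begin{align*}
a_j&=[\,n\lceil j/2\rceil,\,j\,] &&(-1\le j\le 2M),\\
B_j&=\{[z_j+r,j]:2\le r\le n-2\}\\
&\qquad\cup\{[z_j+1,j-1],\ [z_j+n-1,j+1]\} &&(0\le j<2M),
\end{align*}
where $z_j=n\lfloor j/2\rfloor$. Let $C^-$ consist of the $n-1$ squares
just left of $a_{-1}$, and $C^+$ of the $n-1$ squares just right of
$a_{2M}$. Let $R$ be the union of all these pieces. Its rows are intervals.
Row $-1$ is $1-n\le z\le1$, and row $0$ is $0\le z\le n-2$. The half-turn
$[z,y]\mapsto[nM-z,2M-1-y]$ preserves $R$ and exchanges $C^-$ with $C^+$.

Each of $B_j,C^-,C^+$ is connected and has one square of each nonzero
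color. The squares of color $0$ in $R$ adjacent to $B_j$ are $a_{j-1}$ and
$a_{j+1}$. For $C^-$ they are $a_{-1}$ and $a_0$, and for $C^+$ they are
$a_{2M-1}$ and $a_{2M}$. These adjacencies form a single cycle of length
$4M+4$, whose two perfect matchings give two tilings with no common tile.

We show that there is no other tiling. By Lemma \ref{blocks}, applied to
the horizontal bars with colors $2,\ldots,n-2$, the squares $[z,-1]$ with
$2-n\le z\le-2$ lie in one tile. The square $[1-n,-1]$ has only one
neighbor in $R$, so it lies in that tile too. The tile still needs colors
$0$ and $-1$. The only squares of these colors adjacent to it in $R$ are
$a_0$ and $[-1,-1]$, and $a_0$ has no neighbor of color $-1$ in $R$. So the
tile contains $[-1,-1]$, and hence all of $C^-$. Likewise $C^+$ lies in one
tile.

Remove these two tiles. What remains is a union of blocks for the system
made of the $\Lambda$-translates of $B_0$ and the single squares of color
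$0$. By Lemma \ref{blocks}, each $B_j$ lies in one tile. Thus the tiling is
a perfect matching of the cycle.
\end{proof}

\subsection{The cyclic coloring with four colors}
Exchange the coordinates, so that the coloring is $2x+y\bmod4$. The tiles
are the $2\times2$ square, the two skew tetrominoes made of horizontal
dominoes, the vertical bar, and the two T-tetrominoes with three squares in
a column.

\begin{figure}[ht]
\begin{verbatim}
   10   . . . . . A A . .      . . . . . A A . .
    9   . . . C C A A B .      . . . D A A B B .
    8   . . D D C C B B .      . . D D C C B B .
    7   . D D F F E E B .      . F F D C C E E .
    6   . k k F F E E m m      . F F k k m m E E
    5   k k i i j j m m .      i i k k m m j j .
    4   . g g i i j j h h      . i i g g h h j j
    3   g g e e f f h h .      e e g g h h f f .
    2   . b e e f f d d .      . e e c c d f f .
    1   . b b c c d d . .      . b b c c d d . .
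    0   . b a a c c . . .      . b b a a d . . .
   -1   . . a a . . . . .      . . a a . . . . .
\end{verbatim}
\caption{Two tilings of one region. Rows are labeled by $y$, and the
columns are $x=1,\ldots,9$. Equal letters form a tile.}
\label{teeth}
\end{figure}

Let $R$ be the region of Figure \ref{teeth}, lengthened by inserting many
copies of the pair of rows $4,5$. The two tilings in the figure extend
periodically to tilings $\alpha$ and $\beta$ of $R$. The region is
symmetric under a half-turn.

Call the squares in columns $1$ and $9$ the left and right {\it teeth}. A
tooth has one neighbor in $R$. Its tile covers the square above that
neighbor, the square below it, or (for a T) both. We say the tooth
{\it points up} in the first case and {\it points down} in the second; in
these cases its tile is a skew tetromino. Consecutive teeth on one side
compete for the square between their neighbors. So if a tooth does not
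point down, all higher teeth on its side point up. If it does not point up,
all lower teeth on its side point down.

\begin{lem}
\label{toothlemma}
The lowest left tooth and the lowest right tooth cannot both point down.
The two highest teeth, one on each side, cannot both point up.
\end{lem}

\begin{proof}
Suppose $(1,3)$ and $(9,4)$ point down. Their tiles cover $(2,2)$, $(3,2)$,
$(7,3)$ and $(8,3)$. The tile of $(8,2)$ must then be
$\{(8,2),(7,2),(7,1),(6,1)\}$. Next, the tile of $(6,0)$ must be
$\{(6,0),(5,0),(5,1),(4,1)\}$. This cuts off a set of seven squares in rows
$-1,0,1$, which cannot be tiled. The second statement follows by symmetry.
\end{proof}

Consider any tiling of $R$. If the lowest left tooth does not point down,
then all other left teeth point up. If it does point down, then the lowest
right tooth does not, so the highest right tooth points up. The highest
left tooth then does not point up, so all other left teeth point down.
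Thus, apart from the lowest and the highest, the left teeth all point the
same way. They point up in $\alpha$ and down in $\beta$. A move that
changes their direction must replace all of their tiles. When $R$ is long
enough, no $m$-move can do this.

\subsection{Square and skew tetrominoes}
For $\Lambda=2\Z^2$, the tiles are the $2\times2$ square and the four skew
tetrominoes. Let $A_M$ be the Aztec diamond, with centered rows of lengths
$2,4,\ldots,2M,2M,\ldots,4,2$. We take $M$ large and odd. In its upper half
we use coordinates $(x,d)$, where $d\ge0$ is the depth and row $d$ is
$-d\le x\le d+1$. Let $K_j$ consist of the first $j$ of the squares
\[
(0,0),\quad(1,0),\quad(0,1),\quad(-1,1),\quad(-2,2),\quad(2,1),
\]
and let $K_5'=K_4\cup\{(2,1)\}$. Write $A_M(K)$ for $A_M$ with $K$ and its
three images under quarter-turns removed. Our region is $R=A_M(K_6)$.

The square $(1,1)$ has only the neighbor $(1,2)$ in $R$. So its tile
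consists of these two squares together with either $(0,2),(0,3)$ or
$(2,2),(2,3)$. We say the top corner {\it leans left} in the first case and
{\it leans right} in the second. Rotating this definition gives one for
each of the other corners.

\begin{lem}
\label{lean}
In every tiling of $R$, all four corners lean the same way. A move that
changes this direction replaces at least $(M-5)/2$ tiles.
\end{lem}

\begin{proof}
Split every tile into two dominoes, choosing either splitting for a
$2\times2$ square. The outermost squares of the upper left side are
$(-d,d)$ for $3\le d\le M-3$. Each has only two neighbors in $R$. If one of
them lies in a vertical domino, then the next one down does too.

Suppose the top corner leans left. The tile of $(-1,2)$ must then be
$\{(-1,2),(-1,3),(-2,3),(-2,4)\}$. So $(-3,3)$ lies in a vertical domino,
and hence so do all the outermost squares of the upper left side.
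Similarly, if the top corner leans right, then $(3,2)$ and all the
outermost squares of the upper right side lie in vertical dominoes. Rotate
this last statement a quarter-turn counterclockwise. It says that if the
west corner leans right, the outermost squares of the upper left side lie
in horizontal dominoes.

So whenever a corner leans left, the next corner counterclockwise leans
left. This proves the first statement. The $M-5$ outermost squares of the
upper left side lie in vertical dominoes in one case and in horizontal
dominoes in the other, whatever splitting is chosen. So all of their tiles
must change, and each tile covers at most two of them.
\end{proof}

\begin{figure}[ht]
\begin{verbatim}
 K6 -> K5       K6 -> K5'      K5 -> K4       K5' -> K4
    **             **             **             **
   **a*           **a*           **aa           **a*
  *baahh         *bbaav         *bbaav         bbaahh
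 vbba..hh       hhbb.avv       hhbb..vv       vbba..hh
vvb.....hh     hh......vv     hh......vv     vv......hh

 K4 -> K3       K3 -> K2       K2 -> K1       K1 -> K0
    **             **             **             *v
   **av           v*aa           aahh           hhvv
  hhaavv         vvaahh         vaa.hh         hh..vv
 hh.a..vv       vv....hh       vv....hh       hh....vv
hh......vv     vv......hh     vv......hh     hh......vv
\end{verbatim}
\caption{The top five rows of $A_M$. Stars are removed squares, and
{\tt a}, {\tt b} are tiles. The squares marked {\tt h} and {\tt v} are
covered by staircases of horizontal and vertical dominoes. Dots are left
uncovered.}
\label{aztec}
\end{figure}

It remains to show that both directions occur. Take a panel $K\to K'$ of
Figure \ref{aztec}, and place it and its rotations at the four corners of
$A_M(K)$. A quarter-turn exchanges horizontal and vertical dominoes. So the
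two staircases that start along each side are parts of a single staircase.
It has $M-5$, $M-3$ or $M-1$ dominoes. This number is even, so consecutive
dominoes can be paired into skew tetrominoes. The uncovered squares form a
copy of $A_{M-2}(K')$.

Starting with either of the first two panels, and taking six steps, we
reduce $R$ to the whole diamond $A_{M-12}$. Every diamond of odd order can
be tiled. Indeed, $A_1$ is a tile, and $A_r\setminus A_{r-2}$ is a cycle of
$4r-2$ horizontal dominoes in which any two consecutive ones form a tile.
The first panel leans left and the second leans right. By Lemma \ref{lean},
the resulting tilings are not connected by $m$-moves once $M>2m+5$. This
proves Theorem \ref{main}(2) for the square grid.

\section{The Hexagonal Grid}
\label{hexsection}
\subsection{Stones and bones}
Color the hexagons by their level $\ell=x+y$, taken modulo $3$. In this
subsection we use the coordinates $(x,\ell)$, in which adjacent cells
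differ by $\pm(0,1)$, $\pm(1,1)$ or $\pm(1,2)$. A tile is either a
{\it long bone} $\{(x,\ell),(x+1,\ell+2),(x+2,\ell+4)\}$, or it occupies
three consecutive levels, with $x$ increasing by $0$ or $1$ at each step.
Of the latter four shapes, two are stones, and the three cells of a stone
are pairwise adjacent.

\begin{figure}[ht]
\begin{verbatim}
   12   . . . . . . . f 4      . . . . . . . g 4
   11   . . . . . e f 4 m      . . . . . e g 4 m
   10   . . . . . e f 4 .      . . . . . g 4 m .
    9   . . . . d e 3 m .      . . . . e f 3 m .
    8   . . . d c 3 k . .      . . . d f 3 k . .
    7   . . d c 3 k m . .      . . d e f 3 k . .
    6   . . b c 2 k j . .      . . d c 2 j k . .
    5   . b a 2 i j . . .      . b c 2 j i . . .
    4   . b 2 i j . . . .      . b c 2 j . . . .
    3   . a 1 i h . . . .      . b a 1 i . . . .
    2   . 1 g h . . . . .      . a 1 h . . . . .
    1   a 1 g h . . . . .      a 1 h i . . . . .
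    0   . . g . . . . . .      . . h . . . . . .
\end{verbatim}
\caption{The tilings $\alpha$ (left) and $\beta$ (right) for $M=1$. Rows
are labeled by $\ell$, and the columns are $x=-1,\ldots,7$.}
\label{stones}
\end{figure}

Let $R$ consist of the cell $(M,0)$ and the cells $(x,\ell)$ with
$1\le\ell\le12$ and $p_\ell\le x\le M+q_\ell$, where
\begin{align*}
(p_1,\ldots,p_{12})&=(-1,0,0,0,0,1,1,2,3,4,4,6),\\
(q_1,\ldots,q_{12})&=(1,1,2,2,3,4,4,4,5,5,6,6).
\end{align*}
Figure \ref{stones} shows two tilings $\alpha,\beta$ for $M=1$. For general
$M$, replace each of the tiles {\tt 1}--{\tt 4} by $M$ consecutive
translates, and shift the tiles to their right accordingly. (For $M=0$ the
region has $36$ cells, as does Xu's example. We have not seen his region,
and the two may coincide.)

For $c\in\{3,9\}$, define the {\it $c$-weight} of a set by counting its
cells of level at most $c$, with sign $+1$ for color $0$, sign $-1$ for
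color $1$, and zero for color $2$. If the cells of colors $0$ and $1$ in a
tile have levels $\ell_0$ and $\ell_1$, then $\ell_1-\ell_0\in\{-2,1,4\}$.
So the $c$-weight of a tile is $1$ if $\ell_0\le c<\ell_1$, and is $0$
otherwise. We call the tile {\it $c$-heavy} in the first case, and
{\it light} if both weights vanish. In particular, a light tile with a cell
on level $c$ also has one on level $c-2$.

The tiling $\alpha$ has exactly one $3$-heavy tile and one $9$-heavy tile,
namely {\tt i} and {\tt e}. Weights are additive, so every tiling of $R$
has exactly one of each.

\begin{lem}
\label{heavy}
Every tiling of $R$ has a heavy tile in the columns $x\le4$, and a heavy
tile in the columns $x\ge M-1$.
\end{lem}

\begin{proof}
The cell $(4,11)$ is the highest cell of its tile. If that tile is light,
it is the long bone $\{(2,7),(3,9),(4,11)\}$. Then $(2,8)$ is the highest
cell of its tile, which is $\{(0,4),(1,6),(2,8)\}$ or
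$\{(1,6),(1,7),(2,8)\}$. The first choice leaves no tile for $(1,7)$. After
the second, the tile of $(0,5)$ must have levels $3,4,5$, so it is heavy.

At the other end, write $\langle x,\ell\rangle$ for $(M+x,\ell)$. Suppose
the tile of $\langle2,3\rangle$ is light. There are three possibilities for
its other two cells.
\begin{enumerate}
\item They are $\langle0,1\rangle$ and $\langle1,2\rangle$. This cuts off
the pair $\langle0,0\rangle,\langle1,1\rangle$, which is impossible.
\item They are $\langle1,1\rangle$ and $\langle1,2\rangle$. Then
$\{\langle0,0\rangle,\langle0,1\rangle,\langle0,2\rangle\}$ is a tile. All
lower neighbors of $\langle1,3\rangle$ are now covered, so its tile is
heavy.
\item They are $\langle1,1\rangle$ and $\langle3,5\rangle$. Then
$\{\langle4,6\rangle,\langle4,7\rangle,\langle4,8\rangle\}$ is a tile. All
lower neighbors of $\langle5,9\rangle$ in $R$ are now covered, so its tile
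is heavy. \qedhere
\end{enumerate}
\end{proof}

Let $M>3m+5$. By Lemma \ref{heavy}, the $3$-heavy tile of any tiling lies
at one of the two ends of $R$. An $m$-move preserves the weight of each
connected component of the set that it retiles, and such a component has at
most $3m$ cells. So the move cannot carry the $3$-heavy tile from one end
to the other. That tile is at the right end in $\alpha$, and at the left
end in $\beta$, where it is {\tt b}. Hence $\alpha$ and $\beta$ are not
connected by $m$-moves.

\subsection{The remaining colorings}
The adjacencies of the three-colored grid fall into nine classes, according
to their direction and their pair of colors. Rotations and translations
permute these classes transitively.

Our example can do without one class: the steps $(1,1)$ from color $0$ to
color $1$. Indeed, the bones of direction $(1,1)$ in Figure \ref{stones}
all start on color $1$, and a stone stays connected when one adjacency is
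deleted. Also, $R$ meets each column in an interval, and its consecutive
columns are joined by steps $(1,2)$. So both $R$ and its complement are
connected by the steps $(0,1)$ and $(1,2)$ alone. By Lemma \ref{lift}, it
is therefore enough to find blocks that realize eight of the nine classes.
We do so for the colorings of Lemma \ref{reduce}, returning to the
coordinates $(x,y)$.

First take the coloring $x+sy\bmod n$. Here $s\not\equiv0,-1$. The
reflection $(x,y)\mapsto(x-y,-y)$ replaces $s$ by $-1-s$, so we may assume
$1\le s\le(n-1)/2$. Cut each row into the blocks on which $x+sy$ lies in
\[
\{kn\},\qquad\{kn+1,\ldots,kn+s\},\qquad\{kn+s+1,\ldots,kn+n-1\},
\]
and give these the levels $3k$, $3k+1$ and $3k+2$. Identify the block of
level $\ell$ in row $y$ with the hexagon $(\ell-y,y)$ of the three-colored
grid. Adjacencies within a row are clearly realized.

The neighbors of that hexagon in row $y+1$ have levels $\ell+1$ and
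$\ell+2$. On the other hand, passing from a cell to its neighbors in the
next row increases $x+sy$ by $s$ or $s+1$. So a block of level $\ell$ is
adjacent in the next row to exactly the blocks of levels $\ell+1$ and
$\ell+2$, with one exception. If $n>2s+1$, the adjacency from level $3k+1$
to level $3k+3$ is lost, and one between two blocks of level $3k+2$
appears. Those two blocks are $\Lambda$-translates. Thus at least eight
classes are realized, as required.

Finally take $\Lambda=2\Z^2$. As blocks, use the dominoes
$W_{a,b}=\{(2a,2b),(2a+1,2b)\}$ and the single cells of the odd rows. The
cell $(2a+1,2b+1)$ is adjacent to $W_{a,b}$, $W_{a,b+1}$ and
$W_{a+1,b+1}$. The cell $(2a+2,2b+1)$ is adjacent to $W_{a,b}$,
$W_{a+1,b}$ and $W_{a+1,b+1}$. So we may view the dominoes as the vertices
of a triangular lattice, and the single cells as its triangles. Each
triangle is adjacent to its three corners, and to the two triangles that
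share its nonhorizontal sides. Adding the adjacencies across horizontal
sides gives the three-colored grid. Again eight classes are realized, and
the proof of Theorem \ref{main} is complete.

\section{Open Problems}
\label{opensection}
Propositions \ref{upper} and \ref{lower} determine the leading term of the
largest distance between ribbon tilings, but not the lower-order terms.

\begin{question}
Among simply connected regions of area $(kn)^2$, does the square have the
largest distance between two order-$n$ ribbon tilings?
\end{question}

Theorem \ref{main} concerns moves, and does not settle Sheffield's
companion question about algorithms \cite[Question 5.3]{S}.

\begin{question}
For which $\Lambda$ can one decide in polynomial time whether a simply
connected region has a $\Lambda$-tiling?
\end{question}

\end{document}
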